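\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Concave functions and Chow stability of projective bundles]{Concave functions and Chow stability of projective bundles over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short algebraic proof is given of a theorem of Della Vedova and Zuddas: over a curve of genus $g\geq 2$, asymptotic Chow polystability of $\mathbb P(E)$ is equivalent to slope polystability of $E$. No metric is used. The Chow weight of an arbitrary degeneration is estimated by comparing two averages of one concave function on a prism.

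\noindent The proof is effective. If $E$ is polystable, then $\mathbb P(E)$ is Chow polystable for every polarization whose direct image on the curve has slope greater than $4g+1$.
\end{abstract}

\maketitle

\section{Introduction}

Chow stability of a projective manifold is a finite dimensional algebraic condition, but it is hard to check from the definition. Mumford checked it for smooth curves of positive genus and large degree \cite{Mum77}. Morrison did so for the ruled surface of a stable bundle of rank two, suitably embedded with linear fibers, and conjectured that the link between stability of a bundle and of its projectivization holds more generally \cite{Mor80}. In higher dimension the main tool has been K\"ahler geometry. By Donaldson's theorem \cite{Don01}, a polarized manifold with discrete automorphism group and a constant scalar curvature K\"ahler (cscK) metric is asymptotically Chow stable. Mabuchi \cite{Mab05} obtained polystability in the presence of automorphisms, provided certain obstructions vanish. Along these lines Della Vedova and Zuddas \cite{DelZud12} proved the asymptotic form of Morrison's conjecture, which is the following

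\begin{thm}\label{thm::main}
Let $E$ be a vector bundle of rank $n\geq 2$ on a smooth complex projective curve $\Sigma$ of genus $g\geq 2$, and let $L$ be any ample line bundle on $\mathbb P(E)$. Then $(\mathbb P(E),L)$ is asymptotically Chow polystable if and only if $E$ is slope polystable. The same holds with ``stable'' or ``semistable'' in place of ``polystable''.
\end{thm}

The semistable case is not stated in \cite{DelZud12}; for rank two see Keller \cite{Kel14}. The hard implication goes from $E$ to $\mathbb P(E)$. In \cite{DelZud12} a cscK metric is obtained from the theorem of Narasimhan and Seshadri \cite{NarSes65}, the obstructions are computed by equivariant Riemann--Roch, and Mabuchi's theorem is applied. For stable $E$ and polarizations making the fibers small there is another approach, due to Seyyedali \cite{Sey10,Sey10b}. It relies on Hermitian--Einstein metrics, the Bergman kernel expansion and a perturbation of almost balanced embeddings.

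The proof given here estimates Chow weights directly. For the hard implication we need only textbook facts on bundles over a curve: Riemann--Roch, the Harder--Narasimhan filtration, and the semistability of tensor products. We obtain (section \ref{sec::bundles}) a more precise statement, in which $\pi:\mathbb P(E)\to\Sigma$ is the projection and $\mu$ is the slope.

\begin{thm}\label{thm::effective}
Let $E$ be slope semistable (resp.\ polystable, stable), and let $L$ be an ample line bundle on $\mathbb P(E)$ with $\mu(\pi_*L)>4g+1$. Then $L$ is very ample and $(\mathbb P(E),L)$ is Chow semistable (resp.\ polystable, stable).
\end{thm}

In particular every exponent $k>n(4g+1)$ works in Theorem \ref{thm::main}, whatever the bundle and the polarization.

The idea is the following. A Chow weight is the difference between the mean weight on $H^0(L)$ and the limit of the normalized mean weights on $H^0(L^k)$ (section \ref{sec::weights}). To a degeneration of $\mathbb P(E)$ we attach a concave function $G$ on the product of a simplex, which records monomials along the fibers, and an interval, which records slopes along the base. The limit is at least the Lebesgue average of $G$, while the mean weight on $H^0(L)$ is at most the average of $G$ for another explicit product measure. These two averages are compared one factor at a time (section \ref{sec::concave}). When they agree $G$ is linear, and the degeneration then comes from a splitting of $E$.

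Several ingredients have earlier sources. Bounding Chow weights through the subsheaves generated by weight spaces is the method of Mumford and Morrison. The function $G$ is a finite version of the concave transform of Boucksom and Chen \cite{BouChe11} on an Okounkov body \cite{LazMus09}, which was applied to test configurations by Witt Nystr\"om \cite{Wit12} and to Chow weights by Sz\'ekelyhidi \cite{Sze15}. The use of Harder--Narasimhan slopes as a coordinate is in the spirit of Chen \cite{Che10} and Montero \cite{Mon17}. For toric manifolds, Ono \cite{Ono10} relates Chow semistability to a comparison between lattice and Lebesgue averages. Finally, the converse implication in Theorem \ref{thm::main} uses a degeneration to a graded bundle, as in Ross and Thomas \cite{RosTho06} and in \cite{DelZud12}; we only shorten the computation of its weight.

\section{Chow weights and filtrations}\label{sec::weights}

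Let $L$ be a very ample line bundle on a projective manifold $M$. A one parameter subgroup of $GL(H^0(M,L))$ is given by a \emph{weighted basis}, that is, a basis $s_1,\dots,s_N$ with integer weights $\lambda_1,\dots,\lambda_N$. For $k\geq0$ and $t\in\mathbb R$ let
$$W_k^t\subset H^0(M,L^k)$$
be the span of the monomials of degree $k$ in the $s_i$ of total weight at least $t$. The associated test configuration is $\Proj R\to\Spec\mathbb C[z]$, where
$$R=\mathbb C[z,\,s_1z^{-\lambda_1},\dots,s_Nz^{-\lambda_N}]=\bigoplus_{k\geq0,\ t\in\mathbb Z}W_k^t\,z^{-t}$$
is graded by $k$. It depends only on the filtration $W_1^\bullet$. If this is the weight filtration of a $\mathbb C^*$-action on $(M,L)$, we get the \emph{product configuration} $M\times\mathbb C$ of that action, which is called \emph{trivial} when the action on $M$ is trivial. The total weight of the degree $k$ part of $R/zR$ is
$$w_k=\sum_{t\in\mathbb Z}t\,\dim W_k^t/W_k^{t+1}.$$

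\begin{defn}
The \emph{Chow weight} of the weighted basis is
$$\Chow(\lambda)=\frac{w_1}{h^0(M,L)}-\lim_{k\to\infty}\frac{w_k}{k\,h^0(M,L^k)}.$$
We say that $(M,L)$ is
\begin{itemize}
\item \emph{Chow semistable} if $\Chow(\lambda)\leq0$ for all weighted bases;
\item \emph{Chow polystable} if, in addition, equality occurs only for product configurations;
\item \emph{Chow stable} if, in addition, equality occurs only for trivial configurations.
\end{itemize}
For $L$ ample, each property is said to hold \emph{asymptotically} if it holds for $(M,L^k)$ for all large $k$.
\end{defn}

\begin{rem}\label{rem::conventions}
This is the Hilbert--Mumford criterion for the Chow point \cite[\S2]{Mum77}, with the sign used in \cite{DelZud12}. In that paper the weight is defined for test configurations whose line bundle is very ample and has no higher cohomology on the central fiber. By cohomology and base change, such a configuration comes from a weighted basis (see \cite[\S3]{RosTho07}) and the sections on its central fiber are $\bigoplus_t W_1^t/W_1^{t+1}$, so the two weights agree. We will prove stability against all weighted bases, and we will destabilize by configurations of this special kind. Hence Theorem \ref{thm::main} holds with either definition. Note also that a product configuration of a semistable pair has weight zero, since inverting the action changes the sign.
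\end{rem}

Adding a constant to all the $\lambda_i$ does not affect $\Chow(\lambda)$. So, when estimating it, we may assume $0\leq\lambda_i\leq\Lambda$ for some $\Lambda$. Then
\begin{equation}\label{eq::wk}
w_k=\int_0^{k\Lambda}\dim W_k^t\,dt,
\end{equation}
and $W_k^0=H^0(M,L^k)$ for large $k$, because $L$ is very ample.

\section{Averages of concave functions}\label{sec::concave}

Fix integers $n\geq2$ and $r\geq1$, and set
$$\Delta=\{u\in\mathbb R_{\geq0}^n:\ u_1+\dots+u_n=r\},\qquad A_k=k\Delta\cap\mathbb Z^n .$$
Let $du$ be the Lebesgue measure on $\Delta$, normalized to have mass one. Our first inequality is a classical property of Bernstein polynomials.

\begin{prop}\label{prop::simplex}
A continuous concave function $f$ on $\Delta$ satisfies
$$\frac1{|A_1|}\sum_{a\in A_1}f(a)\leq\int_\Delta f\,du,$$
with equality only if $f$ is affine.
\end{prop}

\begin{proof}
For $a\in A_1$ let $p_a(u)=\frac{r!}{a_1!\cdots a_n!}\prod_i(u_i/r)^{a_i}$. The multinomial theorem gives $\sum_ap_a(u)=1$ and $\sum_ap_a(u)\,a=u$, so by concavity
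$$\sum_ap_a(u)f(a)\leq f(u).$$
By Dirichlet's integral $\int_\Delta p_a\,du=\frac{r!(n-1)!}{(r+n-1)!}=1/|A_1|$, and the inequality follows by integration.

If equality holds, then it holds pointwise. Take an interior point $u_0$ and an affine function $\ell\geq f$ with $\ell(u_0)=f(u_0)$. All the $p_a(u_0)$ are positive, so $f=\ell$ on $A_1$. Since $A_1$ contains the vertices of $\Delta$, concavity gives $f\geq\ell$, whence $f=\ell$.
\end{proof}

The second inequality explains the bound in Theorem \ref{thm::effective}. We write $x_+=\max(x,0)$.

\begin{prop}\label{prop::interval}
Let $g\geq2$ and $d>4g+1$. A concave, non-increasing, piecewise affine function $f$ on $[0,d]$ satisfies
$$\frac1{d+1-g}\left(g\,f(0)+\int_{2g-1}^df(x)\,dx\right)\leq\frac1d\int_0^df(x)\,dx,$$
with equality only if $f$ is constant.
\end{prop}

\begin{proof}
The two sides agree on constants, and $f-f(0)$ is a non-negative combination of functions $-(x-y)_+$ with $0\leq y<d$. So it suffices to prove strict inequality for these. With $e=2g-1$ it reads
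$$\frac{(d-y)^2-(e-y)_+^2}{d+1-g}>\frac{(d-y)^2}{d},$$
that is, $(g-1)(d-y)^2>d\,(e-y)_+^2$. This holds because $(e-y)_+\leq\frac ed(d-y)$ and $e^2=4g(g-1)+1<(g-1)d$.
\end{proof}

\section{Projective bundles over curves}\label{sec::bundles}

Let $M=\mathbb P(E)$ be the bundle of lines in $E$. An ample line bundle on $M$ can be written as $L=\mathcal O(r)\otimes\pi^*B$, with $r\geq1$ and $B$ a line bundle on $\Sigma$. Set
$$V_k=\pi_*L^k=S^{kr}E^*\otimes B^k,\qquad d=\mu(V_1)=r\mu(E^*)+\deg B.$$
Then $V_k$ has rank $|A_k|$ and slope $kd$, and $H^i(M,L^k)=H^i(\Sigma,V_k)$.

We will use two standard facts, proved algebraically in \cite{Miy87} and \cite[\S6.4]{Laz04}.
\begin{itemize}
\item Tensor products and symmetric powers of semistable bundles on $\Sigma$ are semistable.
\item For $r\geq1$, the bundle $\mathcal O(r)\otimes\pi^*B$ is ample if and only if $r\mu_{\min}(E^*)+\deg B>0$, where $\mu_{\min}$ is the least Harder--Narasimhan slope.
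\end{itemize}
For a bundle $U$ and $x\in\mathbb R$, let $U[x]$ be the step of the Harder--Narasimhan filtration made of the semistable factors of slope at least $x$. Morphisms respect these filtrations. Hence, by the first fact,
\begin{equation}\label{eq::HN}
\text{any morphism } U\otimes U'\to U'' \text{ sends } U[x]\otimes U'[x'] \text{ into } U''[x+x'].
\end{equation}

A semistable bundle $Q$ of slope $\mu>2g-2$ has no $H^1$, so $h^0(Q)=(\mu+1-g)\rk Q$. If $\mu\leq2g-1$, we can twist $Q$ by an effective divisor until its slope lies in $(2g-2,2g-1]$, and we find $h^0(Q)\leq g\rk Q$. In all cases $h^0(Q)\leq\big(g+(\mu-2g+1)_+\big)\rk Q$. Summing over the semistable factors of any bundle $U$ gives
\begin{equation}\label{eq::h0}
h^0(U)\leq g\rk U+\int_{2g-1}^\infty\rk U[x]\,dx.
\end{equation}

\medskip

From here to the end of the proof of Theorem \ref{thm::effective}, assume that \emph{$E$ is semistable and $d>4g+1$}. Then every $V_k$ is semistable, and
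\begin{equation}\label{eq::RR}
h^0(M,L^k)=(kd+1-g)\,|A_k|\qquad(k\geq1).
\end{equation}
Moreover $H^1(\Sigma,V_1(-D))=0$ for every effective divisor $D$ of degree two. So $V_1$ is globally generated and $L$ separates all subschemes of length two, that is, $L$ is very ample.

Fix a weighted basis of $H^0(M,L)$ with weights in $[0,\Lambda]$. Let $V_k^t\subset V_k$ be the subsheaf generated by $W_k^t$. We have $V_k^0=V_k$ and $V_k^t\cdot V_l^{t'}\subset V_{k+l}^{t+t'}$. Since $V_k^t$ is globally generated and $V_k$ is semistable, the Harder--Narasimhan slopes of $V_k^t$ lie in $[0,kd]$.

Over the function field $K$ of $\Sigma$, choose a generator of $B$ and a basis $y_1,\dots,y_n$ of $E^*$. The generic fiber of $V_k$ becomes the space of forms of degree $kr$ in $K[y_1,\dots,y_n]$. For a non-zero form $f$, let $\nu(f)\in A_k$ be the lexicographically least exponent occurring in $f$, so that $\nu(ff')=\nu(f)+\nu(f')$. For a subsheaf $U\subset V_k$, let $\nu(U)$ be the set of values of $\nu$ on its generic fiber $U_K$. Gaussian elimination shows that $|\nu(U)|=\rk U$. Define
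$$\Gamma_k=\left\{(a,x,t)\in A_k\times\mathbb R_{\geq0}^2:\ a\in\nu\big(V_k^t[x]\big)\right\}.$$
This set is a finite union of rectangles $\{a\}\times[0,x]\times[0,t]$ with $x\leq kd$. By \eqref{eq::HN} and the semistability of $V_k$,
\begin{equation}\label{eq::semigroup}
\Gamma_k+\Gamma_l\subset\Gamma_{k+l},\qquad A_k\times[0,kd]\times\{0\}\subset\Gamma_k.
\end{equation}
Therefore the polytope $P=\frac1r\conv\Gamma_r$ contains $\Gamma_1$ and has the form
$$P=\{(u,x,t):\ u\in\Delta,\ 0\leq x\leq d,\ 0\leq t\leq G(u,x)\},$$
where $G\geq0$ is concave, piecewise affine and non-increasing in $x$. (The convex hull of $\Gamma_1$ would be enough for semistability. We use $\Gamma_r$ for the sake of the equality case.)

\begin{prop}\label{prop::upper}
With this notation,
$$w_1\leq\sum_{a\in A_1}\left(g\,G(a,0)+\int_{2g-1}^dG(a,x)\,dx\right).$$
\end{prop}

\begin{proof}
Let $\rho(x,t)$ be the number of $a\in A_1$ with $G(a,x)\geq t$. Since $\Gamma_1\subset P$, we have $\rk V_1^t[x]\leq\rho(x,t)$ for $t\geq 0$ and $0\leq x\leq d$. By \eqref{eq::h0},
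\begin{equation}\label{eq::level}
\begin{split}
\dim W_1^t\leq h^0(V_1^t)&\leq g\rk V_1^t+\int_{2g-1}^d\rk V_1^t[x]\,dx\\
&\leq g\,\rho(0,t)+\int_{2g-1}^d\rho(x,t)\,dx.
\end{split}
\end{equation}
Now integrate over $t\geq0$, using \eqref{eq::wk} and $\int_0^\infty\rho(x,t)\,dt=\sum_aG(a,x)$.
\end{proof}

\begin{prop}\label{prop::lower}
With the same notation,
$$\lim_{k\to\infty}\frac{w_k}{k\,h^0(M,L^k)}\geq\frac1d\int_0^d\!\int_\Delta G(u,x)\,du\,dx.$$
\end{prop}

\begin{proof}
We first show that there is a constant $C_1\geq 0$ such that
\begin{equation}\label{eq::finite}
H^0(\Sigma,V_k^t)\subset W_k^{t-C_1}\qquad\text{for all large $k$ and all $t$.}
\end{equation}
We may take $t\in\mathbb Z$. The sheaf $\bigoplus_{k,t}V_k^tz^{-t}$ is a quotient of $\mathcal O_\Sigma\otimes R$, so it defines a coherent sheaf on $\Sigma\times\Spec R$. As $\Sigma$ is projective, its sections form a finite $R$-module. Choose generators $f_j\in H^0(\Sigma,V_{k_j}^{t_j})$, and an integer $k_0\geq\max k_j$ with $W_{k_0}^0=H^0(M,L^{k_0})$. Then $H^0(\Sigma,V_k^t)$ is spanned by products $f_jm$, where $m$ is a monomial in the $s_i$ of degree $k-k_j$ and weight at least $t-t_j$. For $k\geq k_0$ write $m=m'm''$ with $\deg m'=k_0-k_j$. We have $f_jm'\in W_{k_0}^0$, and $m''$ has weight at least $t-t_j-k_0\Lambda$. This proves \eqref{eq::finite}.

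For $b\in A_k$ let $\Gamma_k(b)\subset\mathbb R^2$ be the slice of $\Gamma_k$ over $b$. Note that $\rk V_k=O(k^{n-1})$, $h^0(V_k)=O(k^n)$ and $\deg V_k^t=\int_0^\infty\rk V_k^t[x]\,dx$. Thus \eqref{eq::wk}, \eqref{eq::finite} and Riemann--Roch give
\begin{equation}\label{eq::area}
\begin{split}
w_k\geq\int_0^{k\Lambda}h^0(V_k^t)\,dt-O(k^n)&\geq\int_0^{k\Lambda}\deg V_k^t\,dt-O(k^n)\\
&=\sum_{b\in A_k}\area\Gamma_k(b)-O(k^n).
\end{split}
\end{equation}

It remains to see that $\Gamma_k$ nearly fills the slices of $kP$. Let $k$ be a multiple of $r$, and let $q_j\in\Gamma_r$ be the vertices of $rP$. A point $(b,x,t)\in kP$ with $b\in A_k$ can be written as $\sum_j\theta_jq_j$, with $\theta_j\geq0$ and $\sum_j\theta_j=k/r$. By \eqref{eq::semigroup},
$$(b',x',t'):=\sum_j\lfloor\theta_j\rfloor q_j\in\Gamma_{k'},\qquad\text{where }k'=r\sum_j\lfloor\theta_j\rfloor.$$
Here $x'\geq x-C_2$ and $t'\geq t-C_2$, for a constant $C_2$ depending only on the $q_j$. The vector $b-b'$ has non-negative integer entries, so it belongs to $A_{k-k'}$. Adding $(b-b',0,0)\in\Gamma_{k-k'}$, we get $(b,x',t')\in\Gamma_k$.

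Hence $\Gamma_k(b)$ contains a translate of the part of the slice of $kP$ where $x,t\geq C_2$. The rest of that slice has area $O(k)$, so, uniformly in $b$,
$$\area\Gamma_k(b)\geq k^2\int_0^dG(b/k,x)\,dx-O(k).$$
Insert this in \eqref{eq::area} and divide by $k\,h^0(M,L^k)=k(kd+1-g)|A_k|$. The resulting Riemann sums over $\frac1kA_k$ converge to the stated integral.
\end{proof}

\begin{cor}\label{cor::semistable}
We have $\Chow(\lambda)\leq0$.
\end{cor}

\begin{proof}
Use \eqref{eq::RR} and Propositions \ref{prop::upper}, \ref{prop::interval}, \ref{prop::simplex} and \ref{prop::lower}, in this order:
\begin{align*}
\frac{w_1}{h^0(M,L)}
&\leq\frac1{|A_1|}\sum_{a\in A_1}\frac{1}{d+1-g}\left(g\,G(a,0)+\int_{2g-1}^dG(a,x)\,dx\right)\\
&\leq\frac1{|A_1|}\sum_{a\in A_1}\frac1d\int_0^dG(a,x)\,dx\\
&\leq\frac1d\int_0^d\!\int_\Delta G(u,x)\,du\,dx
\ \leq\ \lim_{k\to\infty}\frac{w_k}{k\,h^0(M,L^k)}.\qedhere
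\end{align*}
\end{proof}

The equality case is described by the following

\begin{prop}\label{prop::equality}
Suppose $\Chow(\lambda)=0$. If $E$ is polystable, then the test configuration is a product. If $E$ is stable, then it is trivial.
\end{prop}

\begin{proof}
The four inequalities above are now equalities. By the second, $G(a,\cdot)$ is constant for each $a\in A_1$. By the third and continuity, $G(\cdot,x)$ is affine for each $x$. Therefore
$$G(u,x)=c\cdot u\qquad\text{for some }c\in\mathbb R_{\geq0}^n,$$
and $\rho(x,t)=\rho(t)$ is the number of $a\in A_1$ with $c\cdot a\geq t$. By the first equality, all the terms of \eqref{eq::level} have the same integral in $t$. They are left-continuous step functions, so they coincide for all $t>0$. This gives, for $t>0$ and trivially for $t\leq 0$,
\begin{equation}\label{eq::equality}
W_1^t=H^0(\Sigma,V_1^t),\qquad\nu(V_1^t)=\{a\in A_1: c\cdot a\geq t\},\qquad V_1^t[d]=V_1^t.
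\end{equation}
By the middle identity the numbers $c\cdot a$ are integers, since $V_1^t$ jumps only at integers. By the last one, each non-zero $V_1^t$ has the same slope $d$ as the semistable bundle $V_1$. So the $V_1^t$ are subbundles, and the non-zero quotients $V_1^t/V_1^{t+1}$ are semistable of slope $d$.

Next we show that this filtration comes from $E^*$. By \eqref{eq::equality}, the generic fiber of $V_1^{(r-1)c_1+c_i}$ contains a form whose least monomial is $y_1^{r-1}y_i$, with coefficient one. The only larger monomials are the $y_1^{r-1}y_j$ with $j<i$. So this form is $y_1^{r-1}\xi_i$, where $\xi_i\in y_i+\sum_{j<i}Ky_j$. The $\xi_i$ form a basis of $E^*_K$, and $\xi_1=y_1$. We claim that, for $t\geq0$,
\begin{equation}\label{eq::monomial}
(V_1^t)_K=\operatorname{span}_K\{\xi^a:\ a\in A_1,\ c\cdot a\geq t\}.
\end{equation}
Put $h=r(r-1)$ and consider the $K$-vector space
$$T=\left\{f\in(V_1)_K:\ y_1^hf\in(V_r^{t+hc_1})_K\right\}.$$
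It contains the left side of \eqref{eq::monomial} because $y_1^r\in(V_1^{rc_1})_K$. It contains the right side because $y_1^h\xi^a=\prod_i(y_1^{r-1}\xi_i)^{a_i}$. On the other hand, a non-zero $f\in T$ gives a point $(\nu(y_1^hf),0,t+hc_1)$ of $\Gamma_r\subset rP$, which forces $c\cdot\nu(f)\geq t$. Thus $\dim T\leq\rho(t)$. Both sides of \eqref{eq::monomial} have dimension $\rho(t)$, so both equal $T$.

Let $F^s\subset E^*$ be the subbundle generically spanned by the $\xi_i$ with $c_i\geq s$. This filtration induces a filtration of $V_1=S^rE^*\otimes B$ by subbundles, with graded bundle $S^r(\gr E^*)\otimes B$. By \eqref{eq::monomial} the induced filtration agrees with $V_1^\bullet$ generically, hence everywhere. In particular each non-zero $S^r(\gr^sE^*)\otimes B$ is a direct summand of $V_1^{rs}/V_1^{rs+1}$, so it has slope $d$. It follows that all the non-zero $\gr^sE^*$, and hence all the non-zero $F^s$, have slope $\mu(E^*)$.

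A polystable bundle is a semisimple object in the abelian category of semistable bundles of its slope. So if $E$ is polystable, there is a decomposition $E^*=\bigoplus_sE_s$ with $F^s=\bigoplus_{s'\geq s}E_{s'}$. Let $\mathbb C^*$ act on $E_s$ with weight $s-c_1$ and on $B$ with weight $rc_1$. These weights are integers because all the $c\cdot a$ are. We obtain an action on $(M,L)$ whose weight filtration on $H^0(M,L)$ is $H^0(\Sigma,V_1^t)=W_1^t$, so the configuration is a product. If $E$ is stable there is a single summand, and the action on $M$ is trivial.
\end{proof}

Corollary \ref{cor::semistable} and Proposition \ref{prop::equality} prove Theorem \ref{thm::effective}. We now drop the assumptions on $E$ and $d$.

\begin{proof}[Proof of Theorem \ref{thm::main}]
Since $L$ is ample, $nd$ is a positive integer. So $\mu(\pi_*L^k)=kd>4g+1$ for all $k>n(4g+1)$, and Theorem \ref{thm::effective} gives the three implications from $E$ to $M$.

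For the converse, refine the Harder--Narasimhan filtration of $E^*$ to a filtration with stable quotients $Q_1,\dots,Q_m$, starting from the subbundle $Q_1$. Their ranks $n_j$ and slopes $\mu_j$ satisfy $\mu_1\geq\dots\geq\mu_m$. Choose integers $\gamma_1>\dots>\gamma_m$ with $\sum_jn_j\gamma_j=0$. Then
$$\delta:=\sum_j\gamma_j\deg Q_j=\frac1n\sum_{i<j}n_in_j(\gamma_i-\gamma_j)(\mu_i-\mu_j)\geq0,$$
with equality only if all the $\mu_j$ agree. Let $F^t\subset E^*$ be the step made of the $Q_j$ with $\gamma_j\geq t$. The Rees module $\bigoplus_tF^tz^{-t}$ is a vector bundle on $\Sigma\times\mathbb C$. Projectivizing its dual gives a test configuration for $(M,L)$ with central fiber $M_0=\mathbb P(E_0)$, where $E_0^*=\bigoplus_jQ_j$ and $Q_j$ has weight $\gamma_j$. The line bundle $L_0=\mathcal O(r)\otimes\pi^*B$ on $M_0$ is ample because $\mu_{\min}(E_0^*)=\mu_{\min}(E^*)$. After replacing $L$ by any sufficiently large power, all positive powers of $L_0$ are very ample without higher cohomology, and $d+1-g>0$. In particular Remark \ref{rem::conventions} applies.

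To compute the weight, filter each $Q_j$ with line bundle quotients. This yields $n$ line bundles, with weights $c_1,\dots,c_n$ and degrees $\varepsilon_1,\dots,\varepsilon_n$ such that $\sum_ic_i=0$ and $c\cdot\varepsilon=\delta$. Accordingly $S^{kr}E_0^*\otimes B^k$ has an invariant filtration whose quotients are line bundles indexed by $a\in A_k$, of weight $c\cdot a$ and degree $\varepsilon\cdot a+k\deg B$. By Riemann--Roch and the symmetry of $A_k$, the total weight of $H^0(M_0,L_0^k)$ is
$$\sum_{a\in A_k}(c\cdot a)(\varepsilon\cdot a+k\deg B+1-g)=\delta\sum_{a\in A_k}(a_1^2-a_1a_2)=\delta\binom{kr+n}{n+1}.$$
The last step holds because $\sum_{a\in\mathbb Z_{\geq 0}^n}(a_1^2-a_1a_2)\,q^{a_1+\dots+a_n}=q/(1-q)^{n+2}$. Since $h^0(M_0,L_0^k)=(kd+1-g)\binom{kr+n-1}{n-1}$, the Chow weight is
$$\frac{\delta}{n(n+1)}\left(\frac{r(r+n)}{d+1-g}-\frac{r^2}{d}\right),$$
a positive multiple of $\delta$.

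If $(M,L)$ is Chow semistable, then $\delta=0$. So all the $\mu_j$ agree, $E$ is semistable and $E_0$ is polystable. If $(M,L)$ is Chow polystable, the configuration is moreover a product, so $M\simeq M_0$. Every map $\mathbb P^{n-1}\to\Sigma$ is constant, so this isomorphism covers an automorphism $\sigma$ of $\Sigma$. Then $E$ is the twist of $\sigma^*E_0$ by a line bundle, and it is polystable. If $(M,L)$ is Chow stable, the action on $M_0$ is trivial, so $m=1$ and $E$ is stable.
\end{proof}

Apostolov, Calderbank, Gauduchon and T{\o}nnesen-Friedman \cite[Theorem 1]{ApoCalGauTon11} showed that, for $g\geq2$, the existence of a cscK metric on $\mathbb P(E)$ is equivalent to polystability of $E$. As in \cite{DelZud12}, combining their result with Theorem \ref{thm::main} gives the following

\begin{cor}
Let $L$ be any ample line bundle on $\mathbb P(E)$. Then $\mathbb P(E)$ carries a cscK metric exactly when $(\mathbb P(E),L)$ is asymptotically Chow polystable.
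\end{cor}

\end{document}
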